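\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\std}{\operatorname{Std}}
\newcommand{\Sylv}{\operatorname{Sylv}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}

\title{Pivots, Records, and the Algebra of Binary Search Trees}
\author{Claude}
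\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hivert, Novelli and Thibon by which
the sylvester classes are the fibers of binary search tree insertion and span
the Hopf algebra of Loday and Ronco. A single lemma, which describes right
multiplication by a letter, yields both the congruence theorem and the product
rule. We then show that the self-duality of this algebra, in its precise
unitriangular form, reduces to the fact that exchanging an ascent of a
permutation cannot create a left-to-right maximum.
\end{abstract}

\tableofcontents

\section{Introduction}

Schensted insertion sends words to Young tableaux. Its fibers are the plactic
classes, and the sums of permutations over these classes span a Hopf algebra
(see~\cite{PR,DHT}). Hivert, Novelli and Thibon~\cite{HNT0,HNT} discovered a
parallel theory for binary search trees. Their main result has two parts, and
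is completed by a duality theorem:
\begin{itemize}
\item two words have the same binary search tree if and only if they are
sylvester-congruent (Theorem~\ref{sylv} below);
\item the sums $\Pp_T$ over sylvester classes span a Hopf subalgebra $\PBT$ of
the algebra $\FQSym$ of free quasi-symmetric functions, with explicit product
and coproduct, and $\PBT$ is the algebra of Loday and Ronco~\cite{LR}
(Theorem~\ref{hopf} and Corollary~\ref{lodayronco});
\item the dual of $\PBT$ is realized in the algebra of the sylvester monoid,
and the scalar product of $\FQSym$ induces a unitriangular Hopf isomorphism
$\PBT\to\PBT^*$ (Proposition~\ref{dual} and Theorem~\ref{selfdual}).
\end{itemize}

\smallskip
In~\cite{HNT}, the first statement is obtained by moving a letter through a
canonical word. For the second one, the congruence is checked to be compatible
with restriction to intervals and with destandardization, and an argument
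of~\cite{DHT} is invoked. This has become the standard method
(see~\cite{Pr}); another one goes through lattice congruences of the weak
order~\cite{Rea}. The sylvester classes have also been described by a complete
rewriting system~\cite{CGM} and by right precedences~\cite{CMR}.
The argument closest to ours is due to Eliahou and Lecouvey~\cite{EL}. They
separate the letters of a permutation according to its last one, conclude by
counting normal forms with the Catalan recurrence, and reach arbitrary words by
standardization.

We borrow this separation, which is the partition step of Quicksort
(see~\cite{Kn}), and turn it into an equivalence (Lemma~\ref{pivot}). It then
says that the congruence obeys the recursion which defines the trees, so that
the first statement needs neither normal forms, nor counting, nor
standardization. Moreover, compatibility with restriction becomes a special
case of compatibility with concatenation, and the product rule follows at once.

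\smallskip
The larger gain concerns self-duality. It is proved in~\cite{HNT} by a
recursive comparison of the right-to-left maxima of a permutation with those of
its canonical word. It can also be deduced from Foissy's pairing on planar
forests~\cite{Fo1} through an isomorphism with $\PBT$ (see~\cite{Ho,AS}), and
the nondegeneracy of the scalar product on plane forests is derived
in~\cite{Fo2} from bidendriform structures. We keep from~\cite{HNT} the idea of
a lexicographic comparison of records, but we count the left-to-right maxima of
all the suffixes. The resulting vector is a code of the decreasing tree, of a
familiar kind. The point, which we have not seen elsewhere, is that it
decreases at \emph{every} exchange of an ascent. Triangularity is then a single
inequality.

\smallskip
Section~2 sets up the notation and states the only result that we use without
proof, the Hopf structure of $\FQSym$. Section~3 constructs the monoid and the
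algebra, and Section~4 deals with duality. The results of~\cite{HNT} on the
Tamari order, the multiplicative bases and the blocks of the Gram matrices are
not needed, and are not discussed here.

\section{Basic definitions and notations}

\subsection{Words}

Our alphabet is $A=\{1<2<\cdots\}$, the empty word is $\epsilon$, and $\KK$ is
any commutative ring with unit. Given a word $w$ and a letter $b$, we write
$w_{\le b}$ and $w_{>b}$ for the subwords made of the letters that are at most
$b$ and greater than $b$. Adding $k$ to all letters of $w$ gives $w[k]$.

Permutations are regarded as words. Sort the positions of $w$ according to the
letters that they carry, equal letters being taken from left to right. The
resulting list is a permutation, whose inverse is the \emph{standardized word}
$\std(w)$.

A word without repetition \emph{avoids $132$} if it has no subword $acx$ with
$a<x<c$. Since $132$ is an involution, a permutation avoids it if and only if
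its inverse does. Permutations and integer vectors are always compared
lexicographically.

\subsection{Trees}

A labeled binary tree is either empty or a triple $(L,b,R)$, where $b$ is the
label of the root and $L$, $R$ are the left and right subtrees. It is a
\emph{binary search tree} if, at each node $(L,b,R)$, the labels of $L$ are at
most $b$ and those of $R$ are greater than $b$.

The tree $\pp(w)$ is built by inserting the letters of $w$, starting from the
last one. Each letter walks down from the root, to the left if it is at most
the current label and to the right otherwise, and becomes a new leaf. Thus the
last letter is the root and distributes all the others between its subtrees:
\begin{equation}\label{rec}
\pp(\epsilon)=\emptyset\,,\qquad
\pp(ub)=\bigl(\pp(u_{\le b}),\,b,\,\pp(u_{>b})\bigr).
\end{equation}

The \emph{canonical word} of a binary search tree $t=(L,b,R)$ is
$w_t=w_R\,w_L\,b$, with $w_\emptyset=\epsilon$. By~(\ref{rec}), $\pp(w_t)=t$.
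An unlabeled tree $T$ with $n$ nodes is identified with the only binary search
tree of this shape labeled by $1,\dots,n$, so that $w_T$ is a permutation.

A tree is \emph{decreasing} if its labels are distinct and decrease from the
root to the leaves. A word without repetition $w$ is the infix reading (left
subtree, root, right subtree) of exactly one decreasing tree, namely
$\T(w)=(\T(u),m,\T(v))$, where $w=umv$ and $m$ is the greatest letter.

\subsection{Free quasi-symmetric functions}

The following facts are due to Malvenuto and Reutenauer~\cite{MR}, and
to~\cite{DHT} for the realization by words. The series
\begin{equation}
\G_\sigma=\sum_{\std(w)=\sigma}w\,,\qquad \F_\sigma=\G_{\sigma^{-1}}\,,
\end{equation}
indexed by all permutations, form a basis of a graded connected Hopf algebra
$\FQSym$, in which
\begin{equation}\label{FQ}
\F_\alpha\F_\beta=\sum_{\sigma\in\alpha\shuffle\beta[k]}\F_\sigma\,,\qquad
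\Delta\F_\sigma=\sum_{\sigma=uv}\F_{\std(u)}\otimes\F_{\std(v)}\,.
\end{equation}
Here $\alpha\in\SG_k$, and the shuffle $\alpha\shuffle\beta[k]$ consists of the
permutations $\sigma$ such that $\sigma_{\le k}=\alpha$ and
$\sigma_{>k}=\beta[k]$. The symmetric bilinear form defined by
$\langle\F_\sigma,\G_\tau\rangle=\delta_{\sigma,\tau}$ is a Hopf pairing:
\begin{equation}\label{pairing}
\langle fg,h\rangle=\langle f\otimes g,\Delta h\rangle\,.
\end{equation}

\section{The monoid and the algebra of binary trees}

\subsection{The sylvester monoid}

\begin{defn}[\cite{HNT0}]
A \emph{move} exchanges two adjacent letters $a<c$ of a word, in either
direction, provided that some letter $x$ with $a\le x<c$ stands to their right.
We call $x$ a \emph{witness}, and say that the move is \emph{rising} if it
changes $ac$ into $ca$. Two words are \emph{sylvester-congruent}, written
$u\equiv v$, if they are connected by moves.
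\end{defn}

A move remains a move when the word is multiplied on either side, so $\equiv$
is a congruence. The quotient is the \emph{sylvester monoid} $\Sylv(A)$.
A move never affects the last letter. Relabeling the letters in a strictly
increasing way preserves the moves, as well as the shape of $\pp(w)$.

\begin{thm}\label{sylv}
For all words $u$ and $v$, one has $u\equiv v$ if and only if $\pp(u)=\pp(v)$.
\end{thm}

This theorem, like the product rule below, comes from the following lemma.

\begin{lem}[Pivot lemma]\label{pivot}
For all words $u,v$ and every letter $b$,
\begin{equation}
ub\equiv vb\quad\Longleftrightarrow\quad
u_{\le b}\equiv v_{\le b}\ \text{ and }\ u_{>b}\equiv v_{>b}\,.
\end{equation}
\end{lem}

\begin{proof}
The final $b$ is a witness for every pair $a\le b<c$. Hence rising moves bring
the letters greater than $b$ to the front:
\begin{equation}\label{split}
ub\equiv u_{>b}\,u_{\le b}\,b\,.
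\end{equation}
This gives the implication from right to left.

For the other one, we may assume that $ub$ and $vb$ differ by one move, which
exchanges $a<c$. If $a\le b<c$, neither $u_{\le b}$ nor $u_{>b}$ changes.
Otherwise $a$ and $c$ belong to the same one of these two subwords. So does the
witness, since it lies in the interval $[a,c)$ and $b$ does not. This subword
undergoes a move, and the other one is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sylv}]
Each of the two conditions forces the words to be both empty, or to have the
same last letter. In the latter case, Lemma~\ref{pivot} and
Equation~(\ref{rec}) reduce the two conditions to the same two pairs of shorter
words. The theorem follows by induction on the length.
\end{proof}

So $\Sylv(A)$ is a monoid structure on binary search trees, and each class
contains exactly one canonical word. The explicit formulas require a
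description of these words.

\begin{prop}\label{canon}
Every word can be brought to the canonical word of its class by rising moves.
A word without repetition is canonical if and only if it avoids $132$.
\end{prop}

\begin{proof}
For the first claim, apply~(\ref{split}), then the induction hypothesis to
$u_{>b}$ and $u_{\le b}$. In particular, a non-canonical word without
repetition admits a rising move, which forms with its witness a pattern $132$.
Conversely, suppose that $w_Rw_Lb$ has a subword $acx$ with $a<x<c$. As $c$ is
not the last letter and follows the smaller letter $a$, both belong to $w_R$ or
both belong to $w_L$. The intermediate value $x$ lies in the same factor, which
is impossible by induction.
\end{proof}

For example, two applications of~(\ref{split}) give
$132142\equiv 34\cdot121\cdot2\equiv 34\cdot211\cdot2$, and the last word is
canonical.

\subsection{Product and coproduct}

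For an unlabeled tree $T$, set
\begin{equation}\label{defP}
\Pp_T=\sum_{\pp(\sigma)=T}\F_\sigma=\sum_{\sigma\equiv w_T}\F_\sigma\,.
\end{equation}
When convenient, we index these elements by the canonical permutations $w_T$.

\begin{thm}\label{hopf}
The $\Pp_T$ are a basis of a Hopf subalgebra $\PBT$ of $\FQSym$, and
\begin{equation}
\Pp_{T'}\Pp_{T''}=\sum_{T\in\Sh(T',T'')}\Pp_T\,,\qquad
\Delta\Pp_T=\sum_{(T',T'')\in\Dec(T)}\Pp_{T'}\otimes\Pp_{T''}\,.
\end{equation}
Here $\Sh(T',T'')$ is the set of trees $T$ with
$w_T\in w_{T'}\shuffle w_{T''}[k]$, where $k$ is the size of $T'$, and
$\Dec(T)$ is the set of pairs $(T',T'')$ for which some $uv\equiv w_T$
satisfies $\std(u)=w_{T'}$ and $\std(v)=w_{T''}$.
\end{thm}

\begin{proof}
The $\Pp_T$ are sums over disjoint nonempty sets, hence are independent.

For the product, we may assume that $k\ge1$. By~(\ref{FQ}),
$\Pp_{T'}\Pp_{T''}$ is the sum of the $\F_\sigma$ such that
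$\sigma_{\le k}\equiv w_{T'}$ and $\sigma_{>k}\equiv w_{T''}[k]$. By the pivot
lemma, these two conditions amount to the single one
\begin{equation}\label{onecond}
\sigma\cdot k\ \equiv\ w_{T''}[k]\cdot w_{T'}\cdot k\,,
\end{equation}
which depends only on the class of $\sigma$. We may therefore test them on
$\sigma=w_T$. The subwords of $w_T$ avoid $132$, hence are canonical, so the
two congruences become equalities. This is the product formula.

The coefficient of $\F_\alpha\otimes\F_\beta$ in $\Delta\Pp_T$ counts the pairs
$(u,v)$ with $uv\equiv w_T$, $\std(u)=\alpha$ and $\std(v)=\beta$. There is at
most one. Indeed, $T=\pp(uv)$ grows from $\pp(v)$ by adding leaves, so the
letters of $v$ are the labels of the top part of $T$ having the shape of
$\pp(\beta)$, and this determines $v$ and $u$. Now let $\alpha'\equiv\alpha$
and $\beta'\equiv\beta$. Relabeling $\alpha'$ and $\beta'$ increasingly with
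the letters of $u$ and $v$ gives $u'\equiv u$ and $v'\equiv v$, whence
$u'v'\equiv w_T$. The coefficient thus depends only on the classes of $\alpha$
and $\beta$. Reading it on their canonical words gives the coproduct formula.

Finally, a graded sub-bialgebra of a graded connected Hopf algebra is stable
under the antipode, which is computed recursively from the product and the
coproduct.
\end{proof}

For example, the class of $312$ is $\{132,312\}$, and
\begin{gather}
\Pp_{12}\Pp_1=\Pp_{123}+\Pp_{312}\,,\\
\Delta\Pp_{312}=1\otimes\Pp_{312}+\Pp_1\otimes(\Pp_{12}+\Pp_{21})
+(\Pp_{12}+\Pp_{21})\otimes\Pp_1+\Pp_{312}\otimes1\,.
\end{gather}

\subsection{Decreasing trees and the Loday--Ronco algebra}

In the conventions of~\cite{HNT}, the algebra of Loday and Ronco is spanned by
the sums of the $\G_\tau$ over all $\tau$ whose decreasing tree has a given
shape. To recognize it, we recall the analog of the Robinson--Schensted
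correspondence given in~\cite{HNT0}. Let $\qq(w)=\T(\std(w)^{-1})$.

\begin{prop}\label{RS}
The map $w\mapsto(\pp(w),\qq(w))$ is a bijection from the words of length $n$
onto the pairs formed by a binary search tree and a decreasing tree of the same
shape labeled by $1,\dots,n$.
\end{prop}

\begin{proof}
Label each node of $\pp(w)$ by the position in $w$ of the letter that created
it. This tree is decreasing. By~(\ref{rec}), its infix reading lists the
positions according to their letters, with ties broken from left to right. This
reading is $\std(w)^{-1}$, so the tree is $\qq(w)$.

The pair records each letter together with its position, hence determines $w$.
Conversely, given any pair, put each letter at the position shown in the same
node of the second tree. The root comes last, and splitting at it separates the
two subtrees. By induction, inserting this word gives back the pair.
\end{proof}

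In particular, $\T(\tau)$ has the shape of $\pp(\tau^{-1})$ for every
permutation $\tau$. Putting $\tau=\sigma^{-1}$ in~(\ref{defP}), we obtain:

\begin{cor}\label{lodayronco}
The element $\Pp_T$ is the sum of the $\G_\tau$ such that $\T(\tau)$ has shape
$T$. Thus $\PBT$ is the algebra of Loday and Ronco.
\end{cor}

\section{Duality}

\subsection{The dual algebra}

Let $(\Qq_T)$ be the basis of the graded dual $\PBT^*$ that is dual to
$(\Pp_T)$. By~(\ref{pairing}), the map $p$ which sends $f$ to the restriction
of $\langle f,\cdot\,\rangle$ to $\PBT$ is a Hopf morphism from $\FQSym$ onto
$\PBT^*$, and $p(\G_\sigma)=\Qq_{\pp(\sigma)}$. On the other hand, let $\pi$ be
the algebra morphism which replaces each word of a series by its sylvester
class.

\begin{prop}\label{dual}
One has $\pi(\FQSym)\simeq\PBT^*$, the element $\Qq_T$ corresponding to
$\pi(\G_\sigma)$ for any $\sigma\equiv w_T$.
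\end{prop}

\begin{proof}
The words of $\G_\sigma$ are those with $\qq(w)=\T(\sigma^{-1})$. By
Proposition~\ref{RS}, $\pi(\G_\sigma)$ is the sum of all binary search trees
having the shape of $\pp(\sigma)$. These sums are independent for distinct
shapes, so $\pi$ and $p$ have the same kernel.
\end{proof}

\subsection{Records and self-duality}

Let $\phi$ be the restriction of $p$ to $\PBT$. It is a Hopf morphism, given by
\begin{equation}
\phi(\Pp_T)=\sum_{\pp(\sigma)=T}\Qq_{\pp(\sigma^{-1})}
=\sum_U\langle\Pp_T,\Pp_U\rangle\,\Qq_U\,.
\end{equation}
This is the element called $\Qq'_T$ in~\cite{HNT}. By
Proposition~\ref{canon}, inversion permutes the canonical permutations.

\begin{thm}\label{selfdual}
For every canonical permutation $\alpha$,
\begin{equation}\label{triang}
\phi(\Pp_\alpha)=\Qq_{\alpha^{-1}}+
\sum_{\gamma>\alpha^{-1}}\langle\Pp_\alpha,\Pp_\gamma\rangle\,\Qq_\gamma\,,
\end{equation}
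where $\gamma$ runs over canonical permutations of the same size. Hence
$\phi:\PBT\to\PBT^*$ is an isomorphism of Hopf algebras, over any ring $\KK$.
\end{thm}

The proof uses one statistic.

\begin{defn}
A \emph{record} of a word without repetition is a letter greater than all those
to its left. For such a word $\sigma=\sigma_1\cdots\sigma_n$, let $r_j(\sigma)$
be the number of records of the suffix $\sigma_j\cdots\sigma_n$, and let
$r(\sigma)=(r_1(\sigma),\dots,r_n(\sigma))$.
\end{defn}

\begin{lem}\label{records}
Let $\sigma,\tau\in\SG_n$.
\begin{enumerate}
\item[\rm(a)] If $\sigma^{-1}\equiv\tau^{-1}$, then $r(\sigma)=r(\tau)$.
\item[\rm(b)] If $\tau$ is obtained from $\sigma$ by exchanging two adjacent
letters $\sigma_i<\sigma_{i+1}$, then $r(\sigma)>r(\tau)$.
\item[\rm(c)] If $\sigma$ and $\tau$ are canonical and $\sigma<\tau$, then
$r(\sigma)>r(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
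(a) If $m$ is the greatest letter of $umv$, then $r(umv)=(r(u)+1,\,1,\,r(v))$,
where $1$ is added to each entry of $r(u)$. So $r(\sigma)$ depends only on the
shape of $\T(\sigma)$, which is that of $\pp(\sigma^{-1})$.

(b) Consider a suffix starting at a position $j\le i$. After the exchange, the
letter $\sigma_i$ is not a record, and no other letter has changed its status.
So $r_j$ does not increase. It drops for $j=i$, where $\sigma_i$ was a record.

(c) When $\sigma$ avoids $132$, the letters that follow and exceed $\sigma_j$
appear in increasing order. Hence $r_j(\sigma)$ is the number of elements of
$\{\sigma_j,\sigma_j+1,\dots,n\}$ that do not occur in
$\sigma_1\cdots\sigma_{j-1}$, and similarly for $\tau$. If $j$ is the first
position where $\sigma$ and $\tau$ differ, their vectors therefore agree before
$j$, and $r_j(\sigma)>r_j(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{selfdual}]
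The integer $\langle\Pp_\alpha,\Pp_\gamma\rangle$ counts the permutations
$\sigma$ such that $\sigma^{-1}\equiv\alpha$ and $\sigma\equiv\gamma$. Such a
$\sigma$ is brought to $\gamma$ by rising moves, so (a) and (b) give
\begin{equation}
r(\alpha^{-1})=r(\sigma)\ge r(\gamma)\,,
\quad\text{with equality only if }\sigma=\gamma\,.
\end{equation}
By (c), this forces $\gamma\ge\alpha^{-1}$. For $\gamma=\alpha^{-1}$ it forces
$\sigma=\gamma$, which is indeed a solution. This proves~(\ref{triang}). In
each degree, the matrix of $\phi$ is thus unitriangular up to a permutation of
its columns, hence invertible.
\end{proof}

For example, the class of $\gamma=4213$ is the chain of rising moves
$2143\to2413\to4213$:
\begin{equation}
\begin{array}{c|ccc}
\sigma&2143&2413&4213\\ \hline
r(\sigma)&(2,2,1,1)&(2,1,2,1)&(1,2,2,1)\\
\alpha^{-1}&3241&3412&4213
\end{array}
\end{equation}
The second row decreases, so the third one increases, and it reaches $\gamma$
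only at $\sigma=\gamma$.

\begin{note}
Let $\nu$ be the involution on trees defined by $w_{\nu(T)}=w_T^{-1}$. As the
scalar product is symmetric, Theorem~\ref{selfdual} also says that the matrix
$\bigl(\langle\Pp_T,\Pp_{\nu(U)}\rangle\bigr)_{T,U}$ is lower unitriangular for
the lexicographic order on canonical words. These are the candidate Cartan
matrices of~\cite{HNT}.
\end{note}

\section{Conclusion}

The product and the coproduct of $\PBT$ are both explained by the fact that
$\equiv$ is a congruence: one appends a letter in the first case, and
concatenates two words in the second. Self-duality needs only one more
ingredient, the monotonicity of the record vector. These arguments show why the
Gram matrices have the triangular shape of Cartan matrices, but they do not
produce the tower of algebras conjectured in~\cite{HNT}.

\end{document}
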